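\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Cas}{\mathcal C}
\newcommand{\Ll}{\mathcal L}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\hh}{\mathbf h}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\title{Stability beyond all polynomial times\\
in strongly long-range quantum spin models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ quantum spins on a periodic $d$-dimensional lattice, with
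Kac normalized couplings decaying as $|x|^{-\alpha}$, $0<\alpha<d$, and
almost polarized initial states. If the spin waves along the mean-field
orbit are linearly stable and non-resonant, the total spin stays almost
maximal for times longer than any power of $N$. If one of them grows
exponentially, a finite fraction of the total spin can be lost in a time
$O(\log N)$. In the transverse-field Ising model this alternative
decides every orbit, up to countably many values of the field and of the
energy. We also obtain scarred quasi-modes of superpolynomially small
width, and period doubling at a fixed driving frequency for all
polynomial times.
\end{abstract}

\section{Introduction and statement of the results}

This paper deals with the long-time dynamics of quantum spin lattices
whose interaction decays so slowly that it is not summable. When all the
couplings are equal the total spin is conserved, and a polarized state
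never thermalizes. A power-law decay destroys this conservation law
through an extensive perturbation, and the level statistics is found to
be chaotic. Numerically, however, many polarized states keep an almost
maximal total spin as long as one can follow them~\cite{DLP24,LPFAP25}.

The usual explanation is spin-wave theory, which linearizes the dynamics
around the mean-field orbit. Whether its predictions survive the
interaction among spin waves has remained unclear. The review by Defenu,
Lerose and Pappalardi~\cite{DLP24} poses the open problem of
characterizing the conditions for long-time stability, within and beyond
this approximation. In~\cite{LPFAP25} a self-consistent quadratic theory
predicts robust quantum many-body scars for all $0<\alpha<d$, and
\cite{CMR26} gives further numerical evidence against thermalization.
Other authors expect a prethermal plateau followed by
relaxation~\cite{SPS26}.

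Rigorous results cover much shorter times. Kastner~\cite{Kas11} found
relaxation times given by powers of $N$ in a solvable model with
commuting interactions. Mori~\cite{Mor19} proved, for $d=1$, that the
exchange of two nearby spins is almost conserved up to times
$N^{1-\alpha}$. His bound says nothing on distant spins, hence on the
total spin. To our knowledge the latter has been controlled only on the
scale $\log N$ of the mean-field approximation, unless an exact
conservation law protects it. General prethermalization
theorems~\cite{ADHH17} need a large frequency, and give times which do
not grow with $N$.

Here we show that, resonances apart, the linear theory is the correct
criterion on every polynomial time scale. On the lattice $(\ZZ/L\ZZ)^d$,
with $N=L^d$ sites, we take the Hamiltonian
\begin{equation}\label{e.H}
H=\frac12\sum_x \hh\cdot\sigma_x+\frac14\sum_{x\ne y}J(x-y)\,
\sigma_x\cdot K\sigma_y\ ,\qquad
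J(x)=\frac{|x|^{-\alpha}}{\sum_{y\neq0}|y|^{-\alpha}}\ ,\quad J(0)=0\ .
\end{equation}
The $\sigma_x$ are Pauli vectors and $|x|$ is the periodic Euclidean
distance. The exponent $\alpha\in(0,d)$, the field $\hh\in\RR^3$ and the
real symmetric matrix $K$ are fixed. The state polarized along $m\in
S^2$ has energy $Ne(m)/2$, and the mean-field flow preserves $e$:
\begin{equation}\label{e.mf}
e(m)=\hh\cdot m+\tfrac12 m\cdot Km\ ,\qquad \dot m=(\hh+Km)\times m\ .
\end{equation}
With $\mathbf S=\frac12\sum_x\sigma_x$ and $\mathbf S^2=S(S+1)$, we set
\[
D:=N/2-S\ ,\qquad \Nn_m:=N/2-m\cdot\mathbf S\ .
\]
We call $D$ the \emph{depletion}, while $\Nn_m$ counts the spins flipped
with respect to $m$. The two operators commute, and $0\le D\le\Nn_m$. A
short version of our result follows; the full statements are
Theorems~\ref{t.stab} and~\ref{t.inst} and Proposition~\ref{p.ising}.

\begin{theorem*}
Let $m$ lie on a periodic orbit of~\eqref{e.mf}. Let $\gamma<1$ be close
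enough to $1$, and consider the initial states with $\Nn_m\le N^\gamma$.
\begin{enumerate}
\item If the spin waves along the orbit are elliptic and non-resonant,
then for all these states and every $p$ one has $D=O(N^\gamma)$ at each
time $|t|\le N^p$, with probability $1-O(N^{-p})$.
\item If a spin wave is hyperbolic, one of these states reaches $\langle
D\rangle\ge\delta N$ in a time $O(\log N)$.
\end{enumerate}
In the transverse-field Ising model, for all but countably many fields,
one of the two cases occurs on all but countably many orbits.
\end{theorem*}

No parameter of the Hamiltonian is assumed to be small, and the energy
may lie in the bulk of the spectrum. The only small quantity is the
density of spin waves. A normal form of any order is possible because,
for $\alpha<d$, the limiting spin-wave frequencies form a countable
compact set rather than a band. We remove only the terms which change
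the number of spin waves, and at each order their divisors are bounded
away from zero by compactness.

This strategy is that of Birkhoff normal forms for
PDEs~\cite{BG06}, and its closest classical relative is the stability of
plane waves in~\cite{FGL13}. Two difficulties are specific to our
problem. The first is that spins $1/2$ are not semiclassical, and $J$ is
singular at short distance. We deal with it by measuring a translation
invariant operator through a generating ``seed'', as done for classical
chains in~\cite{GPP15,PP16}, but in a rescaled $\ell^q$ norm in which
multiple contractions are small. The second is that the collective spin
spreads along the whole orbit in polynomial time, so that no single
polarized state can serve as a vacuum. We construct an invariant at each
point of the orbit, and prove that these invariants can be glued.

Section~\ref{s.form} sets up the operator classes. Section~\ref{s.res}
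contains the complete statements, which are applied to Ising models in
Section~\ref{s.ising} and proved in Section~\ref{s.proof}. The technical
lemmas are proved in the Appendix.

\section{A formalization of the long range: spectrum, seeds and orders}
\label{s.form}

We fix $\gamma\in(\gamma_0,1)$, where $\gamma_0:=\max(0,2\alpha/d-1)$,
and then $\beta$ with
$(1-\gamma)/2<\beta<\min(1/2,1-\alpha/d)$. We put
\[
M:=N^\gamma\ ,\qquad q:=1/(1-\beta)\ ,\qquad \epsilon:=N^{-\beta/5}\ ,
\]
so that $1<q<2$, $q\alpha<d$ and $N^{1-2\beta}=o(M)$. Throughout, $L$ is
large and constants do not depend on it.

\subsection{The spectrum of the interaction}

We also denote by $J$ the convolution with $J(x)$. Its eigenvalues are
$\hat J(k)=\sum_xJ(x)e^{2\pi ik\cdot x/L}$, and $\hat J(0)=1$. Let
$\lambda_k$, $k\in\ZZ^d$, be the Fourier coefficients of the probability
density proportional to $|x|^{-\alpha}$ on $[-\frac12,\frac12]^d$. Since
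$\lambda_k\to0$, the set
\[
\Lambda:=\{\lambda_k:k\ne0\}\cup\{0\}\subset(-1,1)
\]
is countable and compact.

\begin{lemma}\label{l.spec}
The set $\{\hat J(k):k\ne0\}$ tends to $\Lambda$ in Hausdorff distance.
For a smooth function $F$, the operator $F(J)-F(0)$ is the convolution
with an even kernel $v$, and
\[
\norm v_{\ell^1}\le N^\beta\norm v_{\ell^q}\le C\norm F_{C^{p_0}[-1,1]}\ ,
\qquad p_0:=\lceil1/\beta\rceil\ .
\]
\end{lemma}

Thus a function of $J$ needs to be defined only near $\Lambda\cup\{1\}$.
We extend it by a cutoff without further mention.

\subsection{Translation invariant operators}

\paragraph{Kernels and seeds.}
Let $\xi_x=(\sigma^1_x,\sigma^2_x)$, $n_x=(1-\sigma_x^3)/2$ and
$\Nn=\sum_xn_x$. Any self-adjoint translation invariant operator has a
unique expansion
\[
A=\sum_{0\le a\le s}\ \sum_{x_1,\dots,x_s}f_{a,s}(x_1,\dots,x_s)\cdot
(\xi_{x_1}\otimes\dots\otimes\xi_{x_a})\,n_{x_{a+1}}\cdots n_{x_s}\ .
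\]
The kernel $f_{a,s}$ has values in $(\RR^2)^{\otimes a}$, is symmetric
in each of the two groups of variables, and vanishes when two sites
coincide. Its \emph{weight} is $w=2a+3(s-a)$. Its norm is
\begin{equation}\label{e.norm}
\norm f:=N^{\beta s-1}\norm f_{\ell^q}
=N^{\beta(s-1)}\norm{f|_{x_i=0}}_{\ell^q}\ .
\end{equation}
The second expression, which involves only the seed $f|_{x_i=0}$, holds
for $s\geq1$ and any $i$.

\paragraph{Orders.}
Our operators depend on $L$ and, smoothly and periodically, on a
parameter $\theta$. The bounds in the next definition are required for
every $\theta$-derivative too.

\begin{definition}
For $j\in\ZZ$ we write $A\in\F_j$ if $s$ is bounded independently of
$L$, and every kernel of weight $w$ has norm
$O(\epsilon^{(j+4-w)_+})$. We write $A\in\G$ if $A\in\F_{-4}$,
$\norm{f_{1,1}}=O(N^{-\beta})$ and $\norm{f_{0,0}}=O(N^{-2\beta})$.
\end{definition}

The largest class $\F_{-4}$ consists of the operators with bounded
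kernels. An element of $\G$ is the sum of a bounded multiple of $\Nn$
and of an element of $\F_0$. We use the bracket $\{A,B\}:=i[A,B]$.

\begin{lemma}\label{l.alg}
If $A\in\F_i$ and $B\in\F_j$, then $\{A,B\}\in\F_{i+j}$ and
$N^{-1}(AB+BA)\in\F_{i+j+4}$. Moreover $\{\G,\F_j\}\subset\F_j$ and
$\{\G,\G\}\subset\G$. The estimates are bilinear in the constants which
define the classes.
\end{lemma}

\paragraph{Quadratic operators and multipliers.}
A \emph{symbol} is a smooth function $b(\lambda)$ with values in the
real symmetric $2\times2$ matrices, such that $b(0)$ is a scalar $b_0$.
If $v$ is the kernel of $b(J)-b_0$, we define
\[
Q(b):=b_0\Nn+\frac14\sum_{x\ne y}\xi_x\cdot v(x-y)\xi_y\ \in\G\ .
\]
A \emph{multiplier} is a family of smooth functions
$\Phi(\lambda_1,\dots,\lambda_a)$, $a\geq0$, with values in the
endomorphisms of $(\RR^2)^{\otimes a}$ and equivariant under
permutations. It acts on operators through a map $[\Phi]$: multiply the
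Fourier transform of $f_{a,s}$ in its first $a$ variables by $\Phi(\hat
J(k_1),\dots,\hat J(k_a))$, and then erase the values at coinciding
sites. The main example is
\[
\Delta_b:=\sum_{i=1}^a\big(\Omega\, b(\lambda_i)\big)^{\!\top}_i\ ,\qquad
\Omega:=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
where the lower index indicates the tensor factor.

\begin{lemma}\label{l.mult}
For multipliers $\Phi,\Phi'$ and symbols $b,z$:
\begin{enumerate}
\item $[\Phi]$ preserves $\G$ and each $\F_j$, and
$[\Phi][\Phi']-[\Phi\Phi']$ maps $\F_j$ into $\F_{j+1}$;
\item $\{Q(b),\cdot\}-[\Delta_b]$ maps $\F_j$ into $\F_{j+1}$;
\item $\{Q(z),Q(b)\}-Q(b\Omega z-z\Omega b)\in\F_1$.
\end{enumerate}
\end{lemma}

\subsection{Estimates on states with few flipped spins}

\begin{lemma}\label{l.op}
Let $P=\one(\Nn\le\kappa M)$, with $\kappa$ fixed.
\begin{enumerate}
\item If $A\in\F_{-4}$, then $\norm A=O(N)$. If $A\in\F_j$, $j\ge0$,
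then $\norm{AP}=O(N^{1-c_0j})$ with $c_0=\beta(1-\gamma)/5$.
\item If $A\in\G$, then $\norm{AP}=O(M)$. If $A\in\G\cap\F_1$, then
$\norm{AP}=o(M)$. Also $\norm{\sum_x\xi_xP}=O(\sqrt{NM})$.
\item If $b$ is the square of a symbol, then $PQ(b)P\ge-o(M)$.
\end{enumerate}
\end{lemma}

\section{Results}\label{s.res}

\subsection{Spin waves along a periodic orbit}

Let $\Gamma=\{m(\theta)\}$ be a non-constant solution of~\eqref{e.mf},
with minimal period $T$. A spin wave associated with the eigenvalue
$\lambda$ of $J$ is a solution $u\perp m$ of
\[
\dot u=(\hh+Km)\times u+\lambda\,(Ku)\times m\ .
\]
Choose a smooth $T$-periodic $R(\theta)\in SO(3)$ with $Re_3=m$, and
define $\omega$ by $R^\top\dot R=\omega\times\cdot\,$. Let $K_\perp$ be
the upper left $2\times2$ block of $R^\top KR$. For $u=R(\xi,0)$ the
equation becomes
\begin{equation}\label{e.sw}
\dot\xi=\Omega\, b(\theta,\lambda)\,\xi\ ,\qquad
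b(\theta,\lambda):=\omega_3-(\hh+Km)\cdot m+\lambda K_\perp\ .
\end{equation}
Let $U(\lambda)\in SL_2(\RR)$ be its monodromy. For $\lambda=0$ the flow
consists of rotations. For $\lambda=1$ there is the periodic solution
$u=\dot m$, so that $U(1)$ is unipotent.

\begin{definition}\label{d.nr}
The orbit is \emph{hyperbolic} if $|\tr U(\lambda)|>2$ for some
$\lambda\in\Lambda$, and \emph{elliptic} if $|\tr U(\lambda)|<2$ for all
$\lambda\in\Lambda$. In the second case $U(\lambda)$ is conjugate in
$SL_2(\RR)$ to $e^{2\pi\nu(\lambda)\Omega}$, for a unique
$\nu(\lambda)\in\RR/\ZZ$. An elliptic orbit is \emph{non-resonant} if
\[
\sum_{\lambda\in\Lambda}c_\lambda\nu(\lambda)\ne0\ \text{ in }\RR/\ZZ
\]
for every finitely supported $c:\Lambda\to\ZZ$ with $\sum c_\lambda\ne0$.
\end{definition}

\subsection{Stability and instability theorems}

We write $P_m[\ell]:=\one(\Nn_m\le\ell)$ and $\Psi(t):=e^{-iHt}\Psi$.
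The normal form produces the following family of approximate integrals.

\begin{proposition}\label{p.inv}
Let $\Gamma$ be elliptic and non-resonant. There is $C_0\ge1$ such that
for every $p$ there are self-adjoint operators $I_\theta$, smooth and
$T$-periodic in $\theta$, with the following properties. They have norm
$O(N)$, and are sums of products of a bounded number of spins. For every
fixed $\kappa$, with $P=P_{m(\theta)}[\kappa M]$ and uniformly in
$\theta$,
\begin{gather}
\norm{[H,I_\theta]P}+\norm{(\partial_\theta I_\theta)P}=O(N^{-p})\ ,
\label{e.I1}\\
C_0^{-1}DP-o(M)\le PI_\theta P\le C_0DP+o(M)\ .\label{e.I2}
\end{gather}
\end{proposition}

\begin{theorem}\label{t.stab}
Let $\Gamma$ be elliptic and non-resonant, and $\gamma\in(\gamma_0,1)$.
There is $C_1$ such that, for every $p$ and every unit vector $\Psi$ in
the range of $P_{m(0)}[N^\gamma]$,
\[
\norm{\one(D>C_1N^\gamma)\,\Psi(t)}\le C_p\,(1+|t|)\,N^{-p}\qquad
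\text{for all }t\in\RR\ .
\]
\end{theorem}

\begin{corollary}\label{c.scar}
Under the same hypotheses, let $\Psi$ be the state polarized along
$m(0)$, let $e_0=e(m(0))$ and fix $p$.
\begin{enumerate}
\item For $|t|\le N^p$ one has $\langle D\rangle_{\Psi(t)}=O(N^\gamma)$.
The microcanonical average of $D$ in the window $|H-Ne_0/2|\le N^{3/4}$
is instead at least $\delta N$, with $\delta>0$.
\item For $|t|\le N^p$ the entanglement entropy of any set of sites is
$O(N^\gamma\log N)$.
\item There are $E=Ne_0/2+O(\sqrt N)$ and a unit vector $\phi$ in the
range of $\one(D\le C_1N^\gamma)$ such that
$\norm{(H-E)\phi}=O(N^{-p})$.
\end{enumerate}
\end{corollary}

\begin{theorem}\label{t.inst}
Let $\Gamma$ be hyperbolic. There are $\delta>0$ and $\gamma_1<1$ such
that, for $\gamma\in(\gamma_1,1)$, some unit vector $\Psi$ in the range
of $P_{m(0)}[N^\gamma]$ satisfies $\langle D\rangle_{\Psi(t)}\ge\delta
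N$ at a time $t=O(\log N)$.
\end{theorem}

The normal form applies to driven systems too.

\begin{theorem}\label{t.drive}
Let $\hh(t)$ and $K(t)$ be smooth and $T$-periodic, and let $m(t)$ be a
$T$-periodic solution of~\eqref{e.mf}. Assume that it is elliptic and
non-resonant with $\Lambda\cup\{1\}$ in place of $\Lambda$, and let
$\gamma\in(\gamma_0,1)$. There is $C_1$ such that every normalized
solution of the Schr\"odinger equation starting in the range of
$P_{m(0)}[N^\gamma]$ satisfies, for all $p$ and $t$,
\[
\norm{\one(\Nn_{m(t)}>C_1N^\gamma)\,\Psi(t)}\le C_p\,(1+|t|)\,N^{-p}\ .
\]
\end{theorem}

\subsection{Some remarks}

The threshold $\gamma_0$ is the one suggested by the linear theory.
There the number of excited spin waves is typically of order $\sum_k\hat
J(k)^2=N^{\gamma_0+o(1)}$. Theorem~\ref{t.stab} says that the
interactions do not raise this exponent in any polynomial time.

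The vectors in the last item of Corollary~\ref{c.scar} have almost
maximal spin and subextensive entanglement, as predicted for the scars
in~\cite{LPFAP25}. They are quasi-modes. We do not prove that they are
close to exact eigenvectors, and we make no claim on infinite times.
Resonant orbits and those on the boundary of ellipticity are left
undecided. Finally, instability is meant in the sense of Lyapunov:
Theorem~\ref{t.inst} concerns a state close to the polarized one.

\section{Long-range Ising models}\label{s.ising}

\subsection{The transverse-field model}

Take $\hh=-he_3$ with $h>0$, and $K=-e_1e_1^\top$, so that
$e(m)=-hm_3-m_1^2/2$.

\begin{proposition}\label{p.ising}
Fix $d$ and $\alpha\in(0,d)$. For every $h$ outside a countable set:
\begin{enumerate}
\item all but countably many periodic orbits are either hyperbolic, or
elliptic and non-resonant;
\item all periodic orbits in an interval of energies above $\min e$ are
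elliptic;
\item if $h\ge h_0(\alpha,d)$, all periodic orbits are elliptic.
\end{enumerate}
\end{proposition}

In the third case Theorem~\ref{t.stab} therefore holds at all but
countably many energies in $(-h,h)$, which is the whole range.

\begin{proof}
Let $h\ne1$. For $h>1$ the only critical points of $e$ are the poles.
For $h<1$ the north pole is the only saddle, and there are two minima
$(\pm\sqrt{1-h^2},0,h)$. Hence the periodic orbits form one or three
analytic families, parametrized by the energy. Each family shrinks at
one end to a non-degenerate extremum. There~\eqref{e.sw} has constant
coefficients, and $\det b$ equals $h(h-\lambda)$ at the north pole,
$h(h+\lambda)$ at the south pole, and $1-h^2\lambda$ at the two minima.
The eigenvalues $z_\lambda^{\pm1}$ of $U(\lambda)$ thus tend to
\begin{equation}\label{e.lim}
\exp\Big(\pm2\pi i\sqrt{(1-\zeta\lambda)/(1-\zeta)}\Big)\ ,\qquad
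\zeta=1/h,\ -1/h,\ h^2\ \text{ respectively}.
\end{equation}

For a finitely supported $c:\Lambda\to\ZZ$, $c\ne0$, let
$F_c=\prod_\pm\big(1-\prod_\lambda z_\lambda^{\pm c_\lambda}\big)$, with
all the choices of signs on the support of $c$. This is a polynomial in
the traces, hence an analytic function of the energy along a family. Its
limit at the extremum vanishes only if
\[
\sum_\lambda\pm c_\lambda\sqrt{1-\zeta\lambda}\pm c'\sqrt{1-\zeta}=0
\]
for some signs and some integer $c'$. The product of the left-hand sides
over all signs is a polynomial in $\zeta$. It is not identically zero,
because the functions $\sqrt{1-\zeta\lambda}$ with distinct $\lambda$
are linearly independent. We discard its roots for all $c,c'$, which
excludes countably many $h$. Each $F_c$ then has isolated zeros. Away
from all of them no $z_\lambda$ equals $\pm1$ and no resonance occurs,
which proves 1.

At a minimum $0<\zeta<1$. For the remaining $h$ the
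numbers~\eqref{e.lim} then lie on the unit circle and differ from
$\pm1$. Item 2 follows since $\Lambda$ is compact.

For 3 we use polar angles $(\vartheta,\varphi)$ and the frame
$(e_\vartheta,e_\varphi,m)$. One finds $|\dot m_3|\le1$,
$\dot\varphi=-h+m_3\cos^2\varphi$ and $\omega_3=m_3\dot\varphi$, so that
\[
b=\cos^2\varphi-\lambda vv^\top\ ,\qquad v=(m_3\cos\varphi,-\sin\varphi)\ .
\]
Uniformly in the orbit, $T=2\pi/h+O(h^{-2})$ and
$U-1=\frac\pi h\,\Omega\operatorname{diag}(1-\lambda
m_3^2,1-\lambda)+O(h^{-2})$, with $m_3$ taken at $\theta=0$. Hence
\[
2-\tr U=\det(U-1)=\frac{\pi^2}{h^2}(1-\lambda)(1-\lambda m_3^2)+O(h^{-3})\ .
\]
For large $h$ this lies in $(0,4)$, because $\max\Lambda<1$.
\end{proof}

\subsection{Period doubling at a fixed frequency}

Time crystals without disorder have been observed numerically in driven
long-range chains~\cite{PKN21}. For an example with a provably long
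life, let $\varphi_1,\varphi_2$ be smooth $1$-periodic functions of mean
one, supported modulo $1$ in $(0,\frac12)$ and $(\frac12,1)$. Take
\[
\hh(t)=(\pi+\eta)\varphi_1(t)e_1\ ,\qquad
K(t)=\tau\varphi_2(t)e_3e_3^\top\ ,\qquad\tau/\pi\notin\mathbb Q\ .
\]
For $\eta=0$ the orbit through $e_3$ has period $T=2$, and $U(\lambda)$
is the rotation by $2\tau$ for every $\lambda$. For small $\eta$ this
orbit continues analytically and stays elliptic for $|\lambda|\le1$.
Every sum in Definition~\ref{d.nr} is analytic in $\eta$ and does not
vanish at $\eta=0$. So Theorem~\ref{t.drive} applies for all but
countably many small $\eta$. For any $\alpha<d$ and any $p$, the state
polarized along $m(0)$ then reverses its magnetization at each of the
first $N^p$ periods.

\section{Proof of the results of Section~\ref{s.res}}\label{s.proof}

\subsection{The normal form: proof of Proposition~\ref{p.inv}}

We fix a large integer $r$, and write $\equiv$ for equality modulo
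$\F_r$. The number of spins in all the monomials below is bounded in
terms of $r$.

\paragraph{The moving frame.}
Let $A\mapsto\tilde A$ be the automorphism defined by $\sigma_x\mapsto
R(\theta)\sigma_x$. It fixes $D$ and maps $\Nn_{m(\theta)}$ to $\Nn$.
It transforms $\partial_\theta+\{H,\cdot\}$ into
\[
\Ll:=\partial_\theta+\{\hat H,\cdot\}\ ,\qquad
\hat H:=\tilde H-\tfrac12\textstyle\sum_x\omega\cdot\sigma_x-\text{scalar}\ ,
\]
where the scalar is chosen so that $f_{0,0}=0$. By~\eqref{e.mf}, the
vectors $\omega$ and $R^\top(\hh+Km)$ have the same first two
components, so $f_{1,1}=0$ as well. Substituting
$\sigma_x=(\xi_x,1-2n_x)$ we get, with the symbol $b$ of~\eqref{e.sw},
\begin{equation}\label{e.frame}
\hat H\in\G\ ,\qquad\hat H-Q(b)\in\F_1\ ,\qquad
\tilde H\in\F_{-4}\ ,\qquad\Ll\tilde H=0\ .
\end{equation}

\paragraph{The Casimir operator.}
Let $\chi(\lambda)$ be equal to $1$ near $\Lambda$ and to $0$ near $1$.
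Since $\chi(J)-1$ has the constant kernel $-1/N$,
\begin{equation}\label{e.C}
\Cas:=\frac{D(N+1-D)}N=\frac1{4N}\sum_{x\ne y}(1-\sigma_x\cdot\sigma_y)
=Q(\chi)-\frac{\Nn^2}N\ .
\end{equation}
Thus $D/2\le\Cas\le D$ and $\Cas-Q(\chi)\in\G\cap\F_1$. The multiplier
$\Delta_\chi$ is locally constant and antisymmetric, with eigenvalues in
$i\ZZ$. Let $\Pi$ be the orthogonal projection on its kernel. The
next lemma shows that a bracket with $\Cas$ has no leading part in this
kernel, even when $A$ has a much lower order than the bracket.

\begin{lemma}\label{l.cas}
If $A\in\F_{-4}$ and $Y=\{\Cas,A\}\in\F_j$, then $[\Pi]Y\in\F_{j+1}$.
\end{lemma}

\begin{proof}
Each $\sigma_x$ is a vector operator, and changes $S$ by at most one.
Hence $A=\sum_{|c|\le s}A_c$, where $A_c$ changes $S$ by $c$ and $s$ is
bounded. The numbers $x=(S+\frac12)^2$ and $x'=(S+c+\frac12)^2$ satisfy
$(x'-x)^2=c^2(2x+2x'-c^2)$. As $(S+\frac12)^2=(N+1)^2/4-N\Cas$, the map
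\[
\mathcal K_cX:=\{\Cas,\{\Cas,X\}\}+c^2\,\frac{(N+1)^2-c^2}{N^2}X
-\frac{2c^2}N(\Cas X+X\Cas)
\]
annihilates $A_{\pm c}$. These maps commute with each other and with
$\{\Cas,\cdot\}$, which annihilates $A_0$. Therefore $\mathcal
K_1\cdots\mathcal K_sY=0$. By Lemmas~\ref{l.alg} and~\ref{l.mult},
$\mathcal K_c$ acts on $\F_j$ as $[\Delta_\chi^2+c^2]$ modulo
$\F_{j+1}$. Applying $[\Pi]$ gives $(s!)^2[\Pi]Y\in\F_{j+1}$.
\end{proof}

\paragraph{Lie transforms.}
Let $\mathsf t$ erase the kernels of weight at least $r+8$, so that
$A-\mathsf tA\in\F_{r+4}$ for $A\in\F_{-4}$. For $B\in\G$ and $|u|\le1$
define
\[
T_u:=\exp\big(u\,\mathsf t\{B,\cdot\}\big)\,\mathsf t\ ,\qquad
B_u:=\int_0^uT_{u'}\partial_\theta B\,du'\ .
\]
By Lemma~\ref{l.alg}, the generator is bounded on truncated operators,
uniformly in $L$, in the norms which define $\F_j$ and $\G$. So $T_u$
preserves these classes. Duhamel's formula for $\mathsf tY_u$ gives a
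uniqueness principle: if $j\le r$, $Y_u\in\F_{-4}$, and $Y_0$ and
$\partial_uY_u-\{B,Y_u\}$ lie in $\F_j$, all uniformly in $u$, then
$Y_u\in\F_j$. It follows that, for $A,A'\in\F_{-4}$,
\[
T_{-u}T_uA\equiv A\ ,\quad
T_u\{A,A'\}\equiv\{T_uA,T_uA'\}\ ,\quad
\partial_\theta T_uA\equiv T_u\partial_\theta A+\{B_u,T_uA\}\ .
\]
The first relation is immediate. For the other two, apply the principle
to the difference of the two sides, using the Jacobi identity and the
fact that $\partial_uT_uA-\{B,T_uA\}$ and
$\partial_uB_u-\partial_\theta B-\{B,B_u\}$ lie in $\F_{r+4}$. In
particular
\begin{equation}\label{e.new}
T_1\Ll A\equiv\big(\partial_\theta+\{\hat H',\cdot\}\big)T_1A\ ,\qquad
\hat H':=T_1\hat H-B_1\in\G\ .
\end{equation}

\paragraph{Normalization of the quadratic part.}
For $\lambda$ near $\Lambda$, the monodromy of~\eqref{e.sw} based at
$\theta$ is elliptic. It preserves a unique positive quadratic form
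$G(\theta,\lambda)$ of determinant one. This form is smooth and periodic,
$\xi\cdot G\xi$ is constant along solutions, and $G(\theta,0)=1$. Near
$\lambda=1$ we put $G=1$. The matrix $Z=-\frac12\log G$ is symmetric and
traceless, so $Z=\Omega z$ for a symbol $z$.

Take $B=Q(z)$. Lemma~\ref{l.mult} and the uniqueness principle give, for
any symbol $b_*$,
\begin{equation}\label{e.bog}
T_uQ(b_*)-Q(e^{uZ}b_*e^{uZ})\in\F_1\ .
\end{equation}
Since $\Omega e^{uZ}=e^{-uZ}\Omega$, the new Hamiltonian is $Q(b')$
modulo $\F_1$, where
\[
\Omega b'=e^{-Z}\Omega be^Z-e^{-Z}\partial_\theta e^Z\ .
\]
This is the matrix of~\eqref{e.sw} in the variable $G^{1/2}\xi$. For
$\lambda$ near $\Lambda$ the length of this variable is constant, so
$b'$ is a scalar there. Consequently $\Delta_{b'}$ commutes with
$\Delta_\chi$.

\paragraph{The homological equation.}
Let $\Ll_0=\partial_\theta+\Delta_{b'}$. Define the multiplier
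$\Phi_t(\theta)$ by $\partial_t\Phi_t=\Phi_t\Delta_{b'}(\theta+t)$ and
$\Phi_0=1$. It is a tensor product of transposed propagators.

Fix $(\lambda_1,\dots,\lambda_a)\in(\Lambda\cup\{1\})^a$. In $\Phi_T$
the factors with $\lambda_i=1$ are unipotent, and the others are
rotations. So on the range of $1-\Pi$ the eigenvalues of $\Phi_T$ are
\[
\exp\Big(2\pi i\sum_{\lambda_i\ne1}\varsigma_i\nu(\lambda_i)\Big)\ ,\qquad
\varsigma_i=\pm1\ ,\quad\sum\varsigma_i\ne0\ .
\]
None of them is $1$, by non-resonance. By compactness, $\Phi_T-1$ has a
smooth inverse on that range for all $\lambda_i$ in a neighborhood of
$\Lambda\cup\{1\}$, and for the finitely many $a$ we need. On
$T$-periodic functions we set
\[
(\mathcal Sf)(\theta):=(\Phi_T(\theta)-1)^{-1}(1-\Pi)
\int_0^T\Phi_t(\theta)f(\theta+t)\,dt\ .
\]
The integrand is $e^{t\Ll_0}f$, hence $\mathcal S\Ll_0=\Ll_0\mathcal
S=1-\Pi$. Since $\mathcal S$ is an integral of multipliers composed with
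shifts of $\theta$, Lemma~\ref{l.mult} applies to $[\mathcal S]$.

\paragraph{The iteration.}
Suppose that, for some $1\le j<r$, the current Hamiltonian $\hat
H_j\in\G$ satisfies
\[
\hat H_j-Q(b')\in\F_1\ ,\qquad Y:=\{\Cas,\hat H_j\}\in\F_j\ .
\]
This holds for $j=1$ after the quadratic step, by item 3 of
Lemma~\ref{l.mult}. Note that $\Ll_j:=\partial_\theta+\{\hat
H_j,\cdot\}$ acts on each $\F_i$ as $[\Ll_0]$, modulo $\F_{i+1}$. Choose
\[
B=[\mathcal S\Delta_\chi^{-1}(1-\Pi)]\,Y\in\F_j\cap\G\ .
\]
By~\eqref{e.new}, $\hat H_{j+1}=\hat H_j-\Ll_jB$ modulo $\F_{j+1}$.
Modulo the same class,
\[
\{\Cas,\hat H_{j+1}\}=Y-[\Delta_\chi\Ll_0]B=[\Pi]Y=0\ ,
\]
where the last step is Lemma~\ref{l.cas}. We thus reach
$\Ll_r\Cas\equiv0$.

Let $\mathcal T$ be the composition of all the maps $T_1$, and $\mathcal
T^{-}$ that of the maps $T_{-1}$ in reverse order. Define $I_\theta$ by
$\tilde I=\mathcal T^{-}\Cas$. By~\eqref{e.new} and~\eqref{e.bog},
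\begin{equation}\label{e.It}
\Ll\tilde I\equiv0\ ,\qquad\tilde I-Q(\chi G)\in\G\cap\F_1\ .
\end{equation}
Take $C'$, independent of $r$, such that $1/C'<G<C'$ near $\Lambda$.
Then $\chi(G-1/C')$ and $\chi(C'-G)$ are squares of symbols.
Lemma~\ref{l.op} and~\eqref{e.C} give~\eqref{e.I2} with $C_0=2C'$.

\paragraph{Independence of the base point.}
So far we only control the sum $\partial_\theta I+\{H,I\}$. To separate
its two terms we use the conservation of energy. Put $X=\{\Cas,\mathcal
T\tilde H\}$. We have $\Ll_r\Cas\equiv0$ and, by~\eqref{e.frame},
$\Ll_r\mathcal T\tilde H\equiv0$. Hence $\Ll_rX\in\F_{r-4}$.

Suppose that $X\in\F_j$ with $j<r-4$. Then $[\Ll_0]X\in\F_{j+1}$, and
applying $[\mathcal S]$ we get $[1-\Pi]X\in\F_{j+1}$. Lemma~\ref{l.cas}
gives $[\Pi]X\in\F_{j+1}$, so $X\in\F_{j+1}$. Starting from $j=-4$ we
reach $X\in\F_{r-4}$. Transforming back, both $\{\tilde H,\tilde I\}$
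and $\Ll\tilde I$ belong to $\F_{r-4}$. For $r$ large,
Lemma~\ref{l.op} yields~\eqref{e.I1}.\qed

\subsection{Proof of Theorems~\ref{t.stab} and~\ref{t.drive}}

Fix $p$. We write $X\approx Y$ when $\norm{X-Y}=O(N^{c-p})$ with an
absolute constant $c$; as $p$ is arbitrary, $c$ plays no role. Put
\[
M_1:=4C_0^2M\ ,\qquad P_m:=P_m[M_1+2]\ ,\qquad\eta:=\sqrt{M/N}\ .
\]

\paragraph{Localization on the sphere.}
Let $Y$ be self-adjoint, change $\Nn_m$ by at most $2$, and satisfy
$\norm{YP_m[2\ell]}\le y$. Then $\norm{Y^iP_m[\ell]}\le y^i$ for
$i\le\ell/2$, so
\[
\norm{\one(|Y|>2y)P_m[\ell]}\le2^{-\lfloor\ell/2\rfloor}\ .
\]
We use this with $\ell=2M_1$. By Lemma~\ref{l.op} we may take
$y=O(N\eta)$ for $Y=H-Ne(m)/2$, and $y=O(M+N\eta|m-m'|)$ for
$Y=\Nn_{m'}-N|m-m'|^2/4$. Hence there are constants $k_1,k_2$, and for
each $k$ a constant $k'$, such that the following operators are
$O(e^{-cM})$:
\begin{align}
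&\one(|H-Ne(m)/2|>k_1N\eta)\,P_m\ ,\label{e.a}\\
&P_{m'}P_m[2M_1]&&\text{if }|m-m'|>k_2\eta\ ,\label{e.b}\\
&(1-P_{m'}[k'M])\,P_m&&\text{if }|m-m'|\le k\eta\ .\label{e.c}
\end{align}

Let $e_0=e(m(0))$ and $\mathcal E=\one(|H-Ne_0/2|\le k_1N\eta)$.
By~\eqref{e.a}, $\Psi\approx\mathcal E\Psi$, and $P_m\mathcal E\approx0$
unless $m$ belongs to $\mathcal V=\{|e(m)-e_0|\le4k_1\eta\}$. The
gradient of $e$ on the sphere does not vanish along $\Gamma$. So a point
of $\mathcal V$ is either within $k_3\eta$ of $\Gamma$, for a constant
$k_3$, or at a distance of order one from it.

Let $\mathcal U$ be the $(k_2+k_3)\eta$-neighborhood of $\Gamma$, and
let $\theta(m)$ label the point of $\Gamma$ closest to $m\in\mathcal U$.
By~\eqref{e.c} there is $M_2\ge M_1$, a constant multiple of $M$, such
that
\begin{equation}\label{e.d}
(1-P_{m(\theta)}[M_2])\,P_m=O(e^{-cM})
\end{equation}
whenever $m,m'\in\mathcal U$, $|m-m'|\le k_2\eta$, and $\theta$ lies on
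the short arc from $\theta(m)$ to $\theta(m')$.

\paragraph{A polynomial cutoff.}
Let $y(x)$ be the increasing affine map from $[-M,4C_0M_2]$ onto
$[0,1]$, and
\[
g(x):=\sum_{0\le i\le\ell\,y(5C_0M/2)}\binom\ell i\,y(x)^i(1-y(x))^{\ell-i}\ .
\]
On that interval $0\le g\le1$. By Hoeffding's inequality we can choose
$\ell=O(\log N)$ so that $1-g\le N^{-p}$ on $[-M,2C_0M]$ and $g\le
N^{-p}$ on $[3C_0M,4C_0M_2]$. Only now we apply
Proposition~\ref{p.inv}, with an exponent so large that~\eqref{e.I1} is
$O(4^{-\ell}N^{-p})$. This order of choices is allowed because $C_0$
does not depend on the exponent.

The operator $A_\theta:=g(I_\theta)$ changes $D$ and each $\Nn_m$ by
$O(\log N)$. Its norm is $e^{O(\log^2N)}$, which is harmless against
$e^{-cM}$. Recall that $D$ and $\Nn_{m(\theta)}$ commute. When
$A_\theta$ acts on one of their joint spectral subspaces, we may thus
replace $I_\theta$ by its compression to a subspace enlarged by $O(\log
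N)$. The spectrum of the compression is located by~\eqref{e.I2}. With
$P=P_{m(\theta)}[2M_2]$ we obtain
\begin{equation}\label{e.A1}
\norm{A_\theta P}\le1\ ,\qquad A_0\Psi\approx\Psi\ ,\qquad
A_\theta P\,\one(D>M_1-2)\approx0\ .
\end{equation}
After compression to the range of $P_{m(\theta)}[3M_2]$, both
$y(I_\theta)$ and $1-y(I_\theta)$ are contractions. The Leibniz rule
applied to $g$ produces at most $\ell2^\ell$ terms. Together with the
adjoint of the last relation in~\eqref{e.A1}, this gives
\begin{equation}\label{e.A2}
[H,A_\theta]P\approx0\ ,\qquad(\partial_\theta A_\theta)P\approx0\ ,\qquad
\one(D>M_1-2)A_\theta P_{m(\theta)}[M_2]\approx0\ .
\end{equation}

\paragraph{Gluing along the orbit.}
Let $\mathcal D=\one(D\le M_1)$ and $W_m=(2S+1)\one(\Nn_m=D)\mathcal D$.
The condition $\Nn_m=D$ selects the highest weight vectors in the
direction $m$. The resolution of the identity by spin coherent
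states~\cite{Lieb73}, in each irreducible component, gives
\[
\int_{S^2}W_m\,dm=\mathcal D\ ,\qquad W_m=P_mW_mP_m\ ,\qquad\norm{W_m}\le N+1\ ,
\]
where $dm$ is the normalized area. Define
\[
B:=\int_{\mathcal U}W_{m'}A_{\theta(m')}\,dm'\ ,\qquad\text{so that}\quad
B=\mathcal DB\ ,\quad\norm B=O(N)\ .
\]

Let $m$ be within $k_3\eta$ of $\Gamma$. By~\eqref{e.b}, only the points
with $|m'-m|\le k_2\eta$ contribute to $BP_m$. For them~\eqref{e.d}
and~\eqref{e.A2} allow us to replace $A_{\theta(m')}$ by
$A_{\theta(m)}$. Using~\eqref{e.b} again we extend the integral to the
whole sphere, and find
\begin{equation}\label{e.loc}
BP_m\approx\mathcal DA_{\theta(m)}P_m\approx A_{\theta(m)}P_m\ .
\end{equation}
At the other points of $\mathcal V$, \eqref{e.b} gives $BP_m\approx0$.
Since $HW_m=P_mHW_m$, in both cases $[H,B]W_m\approx0$. Outside
$\mathcal V$ we have $W_m\mathcal E\approx0$. Integrating over $m$ we
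get $[H,B]\mathcal D\mathcal E\approx0$.

By~\eqref{e.d} and~\eqref{e.A2} we also have $B\,\one(D>M_1-2)\approx0$.
As $H$ changes $D$ by at most $2$, this implies $[H,B](1-\mathcal
D)\approx0$. Altogether $[H,B]\mathcal E\approx0$.

Finally, $B\Psi\approx\Psi$ by~\eqref{e.loc} and~\eqref{e.A1}. Since
$\mathcal E$ commutes with $H$, Duhamel's formula gives
\[
\norm{\Psi(t)-B\Psi(t)}\le C(1+|t|)N^{c-p}\ .
\]
The vector $B\Psi(t)$ lies in the range of $\mathcal D$, which proves
Theorem~\ref{t.stab}.

\paragraph{The driven case.}
We repeat the normal form with $\chi=1$, with $\Nn$ in place of $\Cas$,
and with $G$ defined by the monodromy also near $\lambda=1$.
Lemma~\ref{l.cas} is now trivial, because $\{\Nn,\cdot\}=[\Delta_1]$
exactly. We obtain~\eqref{e.It}, and~\eqref{e.I2} with $\Nn_{m(\theta)}$
in place of $D$. The last step of the normal form is not needed.

In the moving frame the evolution is generated by $\hat H(t)$. Take $g$
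as above with $M_2=M_1$, and set $B(t)=g(\tilde I(t))\one(\Nn\le M_1)$.
The commutator of $\hat H$ with $\one(\Nn\le M_1)$ has range in
$M_1-2<\Nn\le M_1+2$, where $g(\tilde I)\approx0$. By the Leibniz rule,
$\Ll B\approx0$. Since $B(0)\Psi\approx\Psi$, we conclude as before,
with $C_1=8C_0^2$.\qed

\subsection{Proof of Corollary~\ref{c.scar}}

The first claim of item 1 is immediate. For $\ell\le N/2$, the range of
$\one(D\le\ell)$ has dimension at most $(N+1)\binom N\ell$. Since $e_0$
is not an extreme value of $e$ on the sphere, there is $m$ with $|m|<1$
and $e(m)=e_0$. The corresponding mixed product state has mean energy
$Ne_0/2$, energy variance $O(N)$ and positive entropy per site. Hence
the microcanonical window has dimension at least $e^{cN}$. For small
$\delta$, the probability of $D\le2\delta N$ in this window is then
exponentially small.

The depletion of a set of sites commutes with $D$ and does not exceed
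it. So a vector with $D\le\ell$ has Schmidt rank at most
$(N+1)^{\ell+1}$, and item 2 follows from Fannes' inequality.

For item 3 let $\phi_E=\int\varphi(t/N^p)e^{iEt}\Psi(t)\,dt$, with
$0\ne\varphi\in C_c^\infty(\RR)$. By Plancherel's identity and
Theorem~\ref{t.stab}, the integral in $E$ of
\[
N^{2p}\norm{(H-E)\phi_E}^2+N^{2p+2}\norm{(1-\mathcal D)\phi_E}^2
+N^{-1}(E-Ne_0/2)^2\norm{\phi_E}^2
\]
is at most $C\int\norm{\phi_E}^2dE$. Choose $E$ with $\phi_E\neq0$ where
the same inequality holds pointwise, and normalize $\mathcal
D\phi_E$.\qed

\subsection{Proof of Theorem~\ref{t.inst}}

\paragraph{A classical unstable solution.}
Consider the lattice equation $\dot m_x=(\hh+K(Jm)_x)\times m_x$ for
unit vectors $m_x$. Near $m(t)$, their transverse components in the
moving frame satisfy
\[
\dot\xi=\Omega\,b(t,J)\,\xi+O(\norm\xi_\infty^2)\ .
\]
Let $\mu$ be the largest Floquet exponent of~\eqref{e.sw} on the
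spectrum of $J$. By Lemma~\ref{l.spec} it has a positive limit, and it
is attained at some $k\ne0$. In a small complex neighborhood of
$\Lambda\cup\{1\}$ all the exponents are below $5\mu/4$. By Cauchy's
estimates and Lemma~\ref{l.spec}, the linear propagator from time $t'$
to $t$ has norm $O(e^{3\mu(t-t')/2})$ on $\ell^\infty$.

Let $u_x(t)=u(t)\cos(2\pi k\cdot x/L)$ be a real Floquet solution with
$|u(t)|\asymp e^{\mu t}$, and take $\xi(0)=\varepsilon u(0)$. Duhamel's
formula and a continuity argument give
$\norm{\xi-\varepsilon u}_\infty\le C\varepsilon^2e^{2\mu t}$ as long as
$\varepsilon e^{\mu t}\le\delta_1$, for a small constant $\delta_1$. At
the time $t_*=\mu^{-1}\log(\delta_1/\varepsilon)$, the mode $k$ has
therefore a size of order $\delta_1$. The average $\bar m$ of the $m_x$
then satisfies
\begin{equation}\label{e.var}
1-|\bar m|^2=N^{-1}\textstyle\sum_x|m_x-\bar m|^2\ge c\,\delta_1^2\ .
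\end{equation}

\paragraph{Comparison with the quantum evolution.}
We use the counting method of~\cite{Pic11}. Let $\Psi$ be the product
state polarized along the $m_x(0)$. In this paragraph
$n_x=(1-m_x\cdot\sigma_x)/2$, $\delta_x=\sigma_x-m_x$ and
$a(t)=\sum_x\langle n_x\rangle$, all at time $t$. The Heisenberg
equations give
\[
\frac d{dt}\langle m_x\cdot\sigma_x\rangle
=\sum_yJ(x-y)\,\langle m_x\cdot(K\delta_y\times\delta_x)\rangle\ .
\]
Each component of $\delta_x$ has the form $l_x+l_x^*$, with $l_x=l_xn_x$
bounded and acting on the site $x$. Commuting $\sum v_yl_y$ with its
adjoint we get, for real $v$,
\begin{equation}\label{e.pickl}
\Big\|\sum_yv_y\delta_y\Psi(t)\Big\|\le
C\sum_y|v_y|\norm{n_y\Psi(t)}+C\norm v_{\ell^2}\ .
\end{equation}
Moreover $|\langle\delta_xY\rangle|\le
C\norm{n_x\Psi(t)}\norm{Y\Psi(t)}$ for any self-adjoint $Y$ acting on
the other sites. Hence $|\dot a|\le C(a+N\norm J_{\ell^2}^2)$, and
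$a(t)\le Ce^{Ct}N^{1-2\beta}$. Here $\beta$ can be kept fixed as
$\gamma\to1$.

Take $\varepsilon=c\,N^{(\gamma-1)/2}$. For $\gamma$ close to $1$ we
have $a(t_*)=o(N)$. Then~\eqref{e.pickl} with $v=1$ gives $\langle
S\rangle\le N|\bar m|/2+o(N)$ at time $t_*$, and~\eqref{e.var} bounds
$\langle D\rangle/N$ from below. For $c$ small, $\Nn_{m(0)}$ is
distributed in $\Psi$ as a sum of independent Bernoulli variables with
total mean at most $M/2$. So we may replace $\Psi$ by the normalization
of $P_{m(0)}[M]\Psi$, with an exponentially small error.\qed

\section{Appendix}

\subsection{Proof of Lemma~\ref{l.spec}}

Consider the step function equal to $NJ(x)$ on the cube of side $1/L$
centered at $x/L$. Since $q\alpha<d$, it converges in $L^q$ to the
density which defines the $\lambda_k$. In particular $\norm
J_{\ell^q}\le CN^{-\beta}$, and its Fourier coefficients tend to
$\lambda_k$ uniformly in $k$. For $|k_i|\le L/2$ they equal $\hat J(k)$
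times $\prod_i\sin(\pi k_i/L)/(\pi k_i/L)$. This factor lies in
$[(2/\pi)^d,1]$ and tends to $1$ for fixed $k$. As $\lambda_k\to0$, the
first claim follows.

The Hausdorff--Young inequality gives $\sum_k|\hat J(k)|^{1/\beta}\le
N\norm J_{\ell^q}^{1/\beta}\le C$. Expand $F$ at $0$ with a remainder
$O(|\lambda|^{p_0})$. The kernels of the powers $J^i$, $i\geq1$, have
$\ell^q$ norm at most $\norm J_{\ell^q}$. The kernel of the remainder is
pointwise $O(1/N)$, hence $O(N^{-\beta})$ in $\ell^q$. The $\ell^1$
bound is H\"older's inequality.\qed

\subsection{Proof of Lemma~\ref{l.alg}}

Multiply two terms with kernels $f,g$ and weights $w,w'$, and split the
sum according to the sites they share. The part with no common site
cancels in the bracket. Divided by $N$, it has weight $w+w'$ and norm
$O(\norm f\norm g)$, so it lies in $\F_{i+j+4}$.

Suppose there are $l+1\ge1$ common sites, and place the first at the
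origin. The product of the two seeds, with the other $l$ pairs of
variables identified, has $\ell^q$ norm at most the product of their
norms. By~\eqref{e.norm} the new kernel has norm at most
\begin{equation}\label{e.loop}
CN^{-\beta l}\norm f\norm g=C\epsilon^{5l}\norm f\norm g\ .
\end{equation}
On a common site, a product $\xi\xi$ is a combination of $1$ and $n$, a
product $\xi n$ or $n\xi$ is a combination of the $\xi$, and $nn=n$. If
the identity appears we sum over that site. This does not increase the
norm~\eqref{e.norm}, by H\"older's inequality. The weight drops by $4$
in that case, and by at most $3$ otherwise.

Let $l'$ be the number of common sites where the identity does not
appear. The final weight is $w''\ge w+w'-4(l+1)+l'$, so
\[
(i+4-w)_++(j+4-w')_++5l\ \ge\ (i+j+l+l'+4-w'')_+\ .
\]
The term thus obeys the bounds of $\F_{i+j+l+l'}$. Since
$N^{-1}\le\epsilon^4$, the first two claims follow. The third holds
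because $\{\Nn,\cdot\}$ only acts on the indices of the $\xi$.

Let now $A,B\in\G$. A contribution to $f_{1,1}$ either has $l\ge1$, or
comes from a factor of type $(1,1)$. In both cases it is
$O(N^{-\beta})$. A scalar comes from two kernels of the same type
$(s,s)$, and is bounded by the product of their $\ell^2$ norms. Since
$q<2$, each of these is at most $N^{1/2-\beta(s-1)}\norm
f=O(N^{1/2-\beta})$. Hence $\{A,B\}\in\G$.\qed

\subsection{Proof of Lemma~\ref{l.mult}}

Extend $\Phi$ to a smooth $2\pi$-periodic function and expand it in a
Fourier series. It is then enough to consider
$\Phi(J)=e^{il_1J}\otimes\dots\otimes e^{il_aJ}$, with bounds polynomial
in the integers $l_i$. By Lemma~\ref{l.spec} each factor is the identity
plus a convolution with a kernel $v_i$, which is polynomially bounded in
$\ell^1$. So $\Phi(J)$ is bounded in the norm~\eqref{e.norm}.

Let $\pi$ erase the values at coinciding sites. We claim that
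\begin{equation}\label{e.diag}
\norm{\pi\Phi(J)(1-\pi)}=O(N^{-\beta})\ .
\end{equation}
Indeed, let $f$ be supported on $x_i=x_j$. The terms in which neither of
these two variables is convolved are erased by $\pi$. If $x_i$ is
convolved, we do this first, and the $\ell^q$ norm is multiplied by
$\norm{v_i}_{\ell^q}$. This proves~\eqref{e.diag} and item 1.

For item 2, note that $\{\Nn,\cdot\}=[\Delta_1]$. The operator
$Q(b-b_0)$ is in $\F_0$. By the previous proof, its bracket with an
element of $\F_j$ reduces modulo $\F_{j+1}$ to the terms with $l=l'=0$.
Since $\{\xi^2_x,\xi^1_x\}=2-4n_x$, these replace one factor $\xi_x$ by
$\sum_{y\ne x}\Omega v(x-y)\xi_y$. The result is $[\Delta_{b-b_0}]$, up
to the term $y=x$, which is $O(|v(0)|)=O(N^{-\beta})$. Item 3 follows
from item 2 and~\eqref{e.diag}, after separating the multiples of $\Nn$
in $Q(z)$ and $Q(b)$.\qed

\subsection{Proof of Lemma~\ref{l.op}}

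After enlarging $\kappa$ it suffices to bound $PAP$. Put $\rho=M/N$.
Express the $\xi_x$ through $c_x=(\sigma^1_x+i\sigma^2_x)/2$ and
$c_x^*$, so that $n_x=c_x^*c_x$. Fix unit vectors $\phi,\psi$ in the
range of $P$, and a monomial in the letters $c,c^*,n$ on $s$ distinct
sites. Let $F(x_1,\dots,x_s)$ be its matrix element between $\phi$ and
$\psi$. Moving the $c^*$ onto $\phi$, and using
$\sum_x\norm{c_x\psi}^2=\sum_x\norm{n_x\psi}^2\le\kappa M$ repeatedly,
we obtain
\begin{equation}\label{e.F}
\norm F_{\ell^\infty}\le1\ ,\qquad\norm F_{\ell^2}\le CM^{s/2}\ ,\qquad
\text{hence}\quad\norm F_{\ell^{1/\beta}}\le CM^{\beta s}\ .
\end{equation}
A term with kernel $f$ is therefore $O(N\rho^{\beta s}\norm f)$. This
gives item 1, because $s\ge w/3$ and both $\epsilon$ and
$\rho^{\beta/3}$ are at most $N^{-c_0}$. For the bound on $\norm A$ take
$M=N$.

\paragraph{Item 2.}
The $\ell^2$ bound gives the estimate on $\sum_x\xi_x$. So the linear
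and scalar parts of $A\in\G$ are $O(N^{-\beta}\sqrt{NM})$ and
$O(N^{1-2\beta})$, and both are $o(M)$. The other terms are of three
kinds.

If the monomial contains some $n_x$, write the term as $\sum_xn_xB_x$.
Apply~\eqref{e.F} to $B_x$ between $n_x\phi$ and $n_x\psi$, and sum over
$x$. The result is $O(M\rho^{\beta(s-1)}\norm f)$.

If it contains both $c$ and $c^*$, sum $F$ over the translations. The
sum is $O(M)$ in $\ell^\infty$ and $O(\sqrt NM^{s/2})$ in $\ell^2$, as a
function of the relative positions. Interpolating and pairing with the
seed, we get $O(M\rho^{\beta(s-2)}\norm f)$.

Up to an adjoint, the remaining terms have the form $\sum_xB_xc_x$,
where $B_x$ contains $s-1\ge1$ letters $c$. Their matrix element is at
most $C\sqrt M\norm{P\sum_xB_xB_x^*P}^{1/2}$. Expand $\sum_xB_xB_x^*$ as
in~\eqref{e.loop}. Its scalar part is $O(N^{1-2\beta}\norm f^2)$. The
other terms are of the two previous kinds: one has $2s-2$ sites, and the
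rest carry a factor $N^{-\beta}$. The result is
$O(M\rho^{\beta(s-2)}\norm f)+o(M)\norm f$.

All these terms are thus $O(M)$, and those of weight at least $5$ are
$o(M)$. If $A\in\F_1$, the kernels of weight $3$ and $4$ are
$O(\epsilon)$, so they also contribute $o(M)$.

\paragraph{Item 3.}
Let $b=z^2$, $z_k=z(\hat J(k))$, $\zeta=z(J)\xi$ and
$d_x=(\zeta^1_x+i\zeta^2_x)/2$. The Pauli relations and Parseval's
identity give
\[
0\le\sum_xd_x^*d_x=Q(b)+\Big(\frac1N\sum_k\det z_k-b_0\Big)\Nn
+\frac14\sum_k\big(\tr z_k^2-2\det z_k\big)\ .
\]
Since $z(0)$ is a scalar, $\det z_k=b_0+O(|\hat J(k)|)$ and $\tr
z_k^2-2\det z_k=O(\hat J(k)^2)$. Moreover $\sum_k\hat J(k)^2=N\norm
J_{\ell^2}^2=O(N^{1-2\beta})$. The last two terms are therefore $o(M)$
on the range of $P$.\qed

\end{document}
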